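\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[a4paper,margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
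\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\chern}{ch}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title[Equivariant Morita equivalence for finite group actions]{Equivariant Morita equivalence for arbitrary finite group actions on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Morita equivalence, noncommutative torus, crossed product, Weil representation}
\subjclass[2020]{46L55, 46L08, 20C10}

\begin{document}

\begin{abstract}
Chakraborty and Kundu proved that the Morita equivalence between
$A_\theta$ and $A_{g\theta}$, for $g\in\SO(n,n|\Z)$, can be made
equivariant for a finite-order symmetry $W\in\GL_n(\Z)$, provided that
a conjugacy condition holds and $1$ is not an eigenvalue of $W$.
We remove the eigenvalue hypothesis and pass to arbitrary finite groups.
A Heisenberg bimodule attached to
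$g=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}$ can be made
equivariant if and only if the conjugacy condition holds and the
alternating forms $AB^t$ and $CD^t$ have invariant semicharacters.
There is no further obstruction from the Schur multiplier.
We deduce that the conjugacy condition alone suffices for all canonical
actions of a finite group exactly when its Sylow $2$-subgroups are
cyclic or dihedral. Every other finite group has faithful actions on
simple tori which satisfy the conjugacy condition and whose crossed
products are not Morita equivalent. For $n\leq3$ the conjugacy
condition suffices for all finite groups, and this bound is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $e(s)=\exp(2\pi is)$, and let $\mathcal T_n(\R)$ be the space of
skew-symmetric matrices in $\mathrm M_n(\R)$. The noncommutative torus
with parameter $\theta\in\mathcal T_n(\R)$ is the twisted group algebra
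$A_\theta=C^*(\Z^n,\sigma_\theta)$. Its canonical unitaries multiply by
the rule
\[
 U^\theta_xU^\theta_y=\sigma_\theta(x,y)U^\theta_{x+y},
 \qquad \sigma_\theta(x,y)=e\bigl(\tfrac12x^t\theta y\bigr).
\]
A homomorphism $W:\Gamma\to\GL_n(\Z)$ \emph{preserves} $\theta$ if
$W_\gamma^t\theta W_\gamma=\theta$ for all $\gamma\in\Gamma$. It then
defines the canonical action $\alpha_W$ of $\Gamma$, in which $\gamma$
sends $U_x^\theta$ to $U^\theta_{W_\gamma x}$.

The group $\SO(n,n|\Z)$ consists of the matrices
$g=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}\in\SL_{2n}(\Z)$ that
preserve the symmetric form
$\begin{psmallmatrix}0&I_n\\I_n&0\end{psmallmatrix}$. If $C\theta+D$ is
invertible, one sets $g\theta=(A\theta+B)(C\theta+D)^{-1}$. With the
abbreviation $X^{-t}=(X^t)^{-1}$, two families of elements of this
group are
\[
 \rho(X)=\begin{pmatrix}X&0\\0&X^{-t}\end{pmatrix},\qquad
 \nu(N)=\begin{pmatrix}I_n&N\\0&I_n\end{pmatrix},
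\]
where $X\in\GL_n(\Z)$ and $N$ is integral and skew-symmetric.

Building on Rieffel's Heisenberg modules \cite{Rie88} and on the work
of Rieffel and Schwarz \cite{RS}, Li proved that
$A_{g\theta}\sim_M A_\theta$ whenever $g\theta$ is defined
\cite[Theorem~1.1]{Li}. Here $\sim_M$ stands for strong Morita
equivalence. Equivariant versions for rotation algebras appear in
\cite{BCHL,Rat}. In higher dimensions, Chakraborty and Luef \cite{CL}
and Chakraborty \cite{Ch} used metaplectic operators to let finite
cyclic groups act on particular Heisenberg modules. The most general
result of this kind that we know is due to Chakraborty and Kundu
\cite[Theorem~1.1]{CK}. They assume that $\Gamma$ is finite cyclic,
that its generator acts on $\Z^n$ without the eigenvalue $1$, and that
\begin{equation}\label{eq:conjugacy}
 g\rho(W_\gamma^t)g^{-1}=\rho\bigl((W'_\gamma)^t\bigr)
 \qquad(\gamma\in\Gamma)
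\end{equation}
for matrices $W'_\gamma\in\GL_n(\Z)$. Then $W'$ is a homomorphism
preserving $g\theta$, and they show that $\alpha_W$ and $\alpha_{W'}$
are equivariantly Morita equivalent. The eigenvalue hypothesis
excludes, for instance, all permutation matrices, and all finite-order
elements of $\SL_n(\Z)$ when $n$ is odd.

We give a necessary and sufficient condition valid for every finite
group. If $N$ is an integral alternating form on a lattice $X$, a
\emph{semicharacter} of $N$ is a function $\ep:X\to\T$ such that
\begin{equation}\label{eq:semicharacter}
 \ep(x+y)=(-1)^{N(x,y)}\ep(x)\ep(y)\qquad(x,y\in X).
\end{equation}
A matrix $N$ is identified with the form $x^tNy$. For
$g\in\SO(n,n|\Z)$ the matrices $CD^t$ and $AB^t$ are skew-symmetric.
Each pair $(\ep,\delta)$ of semicharacters of these two forms
determines an $A_\theta$--$A_{g\theta}$ imprimitivity bimodule
$E_g(\ep,\delta)$; see Definition~\ref{dfn:bimodule}. We call these the
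\emph{Heisenberg bimodules attached to $g$}. Their construction is
modelled on Li's, but uses no normal form for $g$.

\begin{thm}\label{thm:main}
Let $\theta\in\mathcal T_n(\R)$ and
$g=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}\in\SO(n,n|\Z)$ be such
that $C\theta+D$ is invertible. Let $\Gamma$ be a finite group, and let
$W,W':\Gamma\to\GL_n(\Z)$ be homomorphisms preserving $\theta$ and
$g\theta$, respectively. The following conditions are equivalent:
\begin{enumerate}
\item some Heisenberg bimodule attached to $g$ carries an action of
$\Gamma$ compatible with $\alpha_W$ and $\alpha_{W'}$;
\item condition \eqref{eq:conjugacy} holds, $CD^t$ has a semicharacter
invariant under all $(W'_\gamma)^{-t}$, and $AB^t$ has a semicharacter
invariant under all $W'_\gamma$.
\end{enumerate}
When they hold,
\[
 A_{g\theta}\rtimes_{\alpha_{W'}}\Gamma\sim_M
 A_\theta\rtimes_{\alpha_W}\Gamma.
\]
\end{thm}

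Under condition (ii), the group $\Gamma$ acts on a Heisenberg group,
and hence projectively on the bimodule. One therefore expects a second
obstruction in $H^2(\Gamma,\T)$, as for equivariant Fourier--Mukai
kernels \cite{Pl}. The main step of the proof shows that this class
always vanishes. We express it through the Weil representations of one
real and one $2$-adic symplectic space, and linearize both on finite
groups.

Whether invariant semicharacters exist is a question about integral
representations. Answering it gives the exact class of finite groups to
which the theorem of Chakraborty and Kundu extends. Call
$(\theta,g,W,W')$ a \emph{compatible system} for $\Gamma$ if $W$
preserves $\theta$, the matrix $g\theta$ is defined, and
\eqref{eq:conjugacy} holds. We count the trivial group as cyclic and
$\Z_2\times\Z_2$ as dihedral.

\begin{thm}\label{thm:groups}
For a finite group $\Gamma$, the following conditions are equivalent:
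\begin{enumerate}
\item the Sylow $2$-subgroups of $\Gamma$ are cyclic or dihedral;
\item for every compatible system, in every dimension, the actions
$\alpha_W$ on $A_\theta$ and $\alpha_{W'}$ on $A_{g\theta}$ are
equivariantly Morita equivalent;
\item $A_{g\theta}\rtimes_{\alpha_{W'}}\Gamma\sim_M
A_\theta\rtimes_{\alpha_W}\Gamma$ for every compatible system in which
$A_\theta$ is simple and $W$ is injective.
\end{enumerate}
\end{thm}

Condition (i) covers all cyclic and dihedral groups, all groups of odd
order, the symmetric groups $S_4$ and $S_5$, and $\mathrm{PSL}_2(q)$
for odd $q$. It fails for the quaternion group $Q_8$, for
$\Z_4\times\Z_2$ and for $\Z_2^3$. No restriction is placed on the
bimodules in (ii) and (iii). In our counterexamples $g$ is an integral
shift $\nu(N)$, so the two tori are even isomorphic.

\begin{cor}\label{cor:main}
The two actions in a compatible system are equivariantly Morita
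equivalent in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is cyclic, finite or infinite, with no condition on
eigenvalues;
\item $\Gamma$ is finite and $AB^t\equiv CD^t\equiv0\pmod 2$;
\item $\Gamma$ is finite and $n\leq3$.
\end{enumerate}
For each $n\geq4$ there is a compatible system for $Q_8$ whose crossed
products are not Morita equivalent.
\end{cor}

Semicharacters come from the Appell--Humbert description of line
bundles on tori, and the role of $AB^t$ and $CD^t$ parallels the shift
of characteristics in the transformation law for theta functions.
Invariant semicharacters for cyclic groups and for forms of rank two
are known from the theory of theta characteristics; see Atiyah
\cite{At} and Poonen and Rains \cite[Proposition~3.6]{PR}. We include
the short proofs of these two cases.

Section~\ref{sec:prelim} recalls Heisenberg groups and Rieffel's
bimodules. Section~\ref{sec:construction} constructs
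$E_g(\ep,\delta)$, Section~\ref{sec:linear} removes the projective
obstruction, and Section~\ref{sec:bimodule} proves
Theorem~\ref{thm:main}. Theorem~\ref{thm:groups} and
Corollary~\ref{cor:main} are proved in Section~\ref{sec:applications}.
The matrix calculations are postponed to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heisenberg groups and semicharacters}

Let $G$ be a second countable locally compact abelian group. A
\emph{Heisenberg group over $G$} is a locally compact central extension
$\cH$ of $G$ by $\T$ whose commutator bicharacter identifies $G$ with
$\widehat G$. The symbol $\perp$ refers to this bicharacter. By the
Stone--von Neumann--Mackey theorem, $\cH$ has exactly one irreducible
unitary representation $\pi$ with $\pi(\zeta)=\zeta I$ for
$\zeta\in\T$, up to equivalence \cite[Section~1]{Mum}.

Automorphisms of $\cH$ are always assumed to be continuous and to fix
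$\T$ pointwise. Each of them is implemented in $\pi$ by a unitary,
unique up to a scalar. An action of a discrete group $\Gamma$ on $\cH$
thus gives a projective representation of $\Gamma$. We denote its
class by
\[
 \mu(\cH)\in H^2(\Gamma,\T),
\]
and write this group additively.

For an abelian group $X$ with a real alternating form $\omega$, let
$\cH(X,\omega)$ be $X\times\T$ with the product
\begin{equation}\label{eq:product}
 (z,\zeta)(z',\zeta')
 =\bigl(z+z',\,\zeta\zeta'e(\tfrac12\omega(z,z'))\bigr).
\end{equation}
The commutator is $e(\omega(z,z'))$. We use the same notation for
$\Q_2$-valued forms. In that case $e$ denotes the continuous character
of $\Q_2$ which agrees with $s\mapsto\exp(2\pi is)$ on $\Z[\frac12]$.
Its kernel is the ring of $2$-adic integers, which we denote by
$\mathcal O$, keeping $\Z_k$ for the cyclic group of order $k$.

If $\omega$ is integral on a subgroup $Y\subseteq X$ and $\ep$ is a
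semicharacter of $\omega|_Y$, then
\[
 Y_\ep=\{(y,\ep(y)):y\in Y\}
\]
is an abelian subgroup of $\cH(X,\omega)$. Every integral
skew-symmetric matrix $N$ has a semicharacter, namely
$x\mapsto(-1)^{\sum_{i<j}N_{ij}x_ix_j}$, and the others are its products
with characters. A semicharacter satisfies $\ep(kx)=\ep(x)^k$ for
$k\in\Z$.

\subsection{Rieffel's Heisenberg bimodules}

Suppose that $G$ is a compactly generated abelian Lie group. Then $G$,
with its bicharacter, is isomorphic to $M\times\widehat M$ with the
standard bicharacter, where $M=\R^p\times\Z^q\times F$ and $F$ is
finite \cite[Section~5]{PSV}. The extension $\cH$ is determined by its
commutator, because $\T$ splits off any locally compact abelian group
containing it; compare \cite[Section~3]{PSV}. So $\pi$ is the usual
Heisenberg--Weyl representation on $L^2(M)$. We take the inner product
$(\cdot,\cdot)$ to be linear in the second variable.

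Let $T,S:\Z^n\to G$ be injective homomorphisms such that $T(\Z^n)$ is
discrete and cocompact and $S(\Z^n)=T(\Z^n)^\perp$. Suppose that $u_x$
and $u'_y$ are images under $\pi$ of lifts of $Tx$ and $Sy$, and that
\begin{equation}\label{eq:uu}
 u_xu_{x'}=\sigma_\theta(x,x')u_{x+x'},\qquad
 u'_yu'_{y'}=\overline{\sigma_{\theta'}(y,y')}\,u'_{y+y'}.
\end{equation}
Rieffel's theorem \cite[Theorem~2.15]{Rie88} states that, for a
suitable $\kappa>0$, the Schwartz space $\mathcal S(M)$ completes to an
$A_\theta$--$A_{\theta'}$ imprimitivity bimodule $E$ under the
operations
\begin{equation}\label{eq:operations}
 \begin{aligned}
 U_x^\theta\cdot f&=u_xf,&
 {}_{A_\theta}\langle f,h\rangle&=\sum_x(u_xh,f)U_x^\theta,\\
 f\cdot U_y^{\theta'}&=u'_yf,&\qquad
 \langle f,h\rangle_{A_{\theta'}}&=\kappa\sum_y(u'_yf,h)U_y^{\theta'}.
 \end{aligned}
\end{equation}

Let $\alpha$ and $\alpha'$ be automorphisms of $A_\theta$ and
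$A_{\theta'}$. An \emph{$(\alpha,\alpha')$-automorphism} of $E$ is a
linear bijection $V$ which satisfies $V(afb)=\alpha(a)V(f)\alpha'(b)$
and transforms the two inner products by $\alpha$ and $\alpha'$. An
action of $\Gamma$ on $E$ is \emph{compatible} with actions
$\alpha,\alpha'$ on the algebras if each $\gamma$ acts by an
$(\alpha_\gamma,\alpha'_\gamma)$-automorphism. Two actions are
\emph{equivariantly Morita equivalent} if some imprimitivity bimodule
has a compatible action. Their crossed products are then Morita
equivalent \cite{Co,CMW}.

The next lemma uses the same Fourier coefficient argument as
\cite[Section~4]{CK}.

\begin{lem}\label{lem:covariance}
Let $\cU$ implement an automorphism of $\cH$, and suppose that
\[
 \cU u_x\cU^*=\chi(x)u_{Wx},\qquad \cU u'_y\cU^*=\chi'(y)u'_{W'y},
\]
where $\chi,\chi'$ are characters and $W,W'\in\GL_n(\Z)$ preserve
$\theta,\theta'$. Then $\cU$ defines an $(\alpha,\alpha')$-automorphism
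of $E$, where $\alpha(U^\theta_x)=\chi(x)U^\theta_{Wx}$ and
$\alpha'(U^{\theta'}_y)=\chi'(y)U^{\theta'}_{W'y}$.
\end{lem}

\begin{proof}
Implementing unitaries preserve $\mathcal S(M)$
\cite[Chapter~I, nos.~10--12]{Weil}. The identities for the module
actions are the hypotheses. Moreover,
\[
 {}_{A_\theta}\langle\cU f,\cU h\rangle
 =\sum_x(u_{Wx}\cU h,\cU f)U^\theta_{Wx}
 =\sum_x\chi(x)(u_xh,f)U^\theta_{Wx}
 =\alpha\bigl({}_{A_\theta}\langle f,h\rangle\bigr),
\]
and likewise for the right inner product. In particular $\cU$ is
isometric for the module norm, so it extends to $E$.
\end{proof}

\section{A Heisenberg group for the lattice action}\label{sec:construction}

Fix $\theta$ and $g=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}$ with
$\theta'=g\theta$ defined. Both $g$ and $g^t$ belong to $\SO(n,n|\Z)$.
Hence $A^tC$, $B^tD$, $AB^t$ and $CD^t$ are skew-symmetric, and
\begin{equation}\label{eq:blocks}
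 A^tD+C^tB=I_n,\qquad AD^t+BC^t=I_n.
\end{equation}
Put
\[
 R=C\theta+D,\qquad \Phi=C^tR^{-t}.
\]
Define a bilinear form on $\R^n\times\R^n$ by
\begin{equation}\label{eq:Omega}
 \Omega\bigl((x,v),(x',v')\bigr)=x^t(\theta x'+v')+v^t(\Phi v'-x'),
\end{equation}
and three linear maps $\R^n\to\R^n\times\R^n$ by
\[
 Tx=(x,0),\qquad Km=(C^tm,R^tm),\qquad Sy=(A^ty,-R^t\theta'y).
\]

\begin{lem}\label{lem:Omega}
The matrix $\Phi$ is skew-symmetric, so $\Omega$ is alternating, and
\begin{equation}\label{eq:pairings}
 \Omega((x,v),Km)=x^tD^tm,\qquad
 \Omega((x,v),Sy)=x^tB^ty-v^tR^{-1}y.
\end{equation}
The pullbacks of $\Omega$ by $T$, $K$ and $S$ are $\theta$, $CD^t$ and
$AB^t-\theta'$, respectively. Furthermore,
\begin{equation}\label{eq:annihilator}
 \{z\in\R^{2n}:\Omega(\Z^n\times\R^n,z)\subseteq\Z\}
 =\{Km:m\in\R^n,\ D^tm\in\Z^n\}.
\end{equation}
\end{lem}

See Appendix~\ref{app:Omega} for the proof. By \eqref{eq:pairings}, the
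bicharacter $e\circ\Omega$ descends to the compactly generated Lie group
\[
 G=(\Z^n\times\R^n)/K\Z^n.
\]

\begin{prp}\label{prp:selfdual}
The bicharacter $e\circ\Omega$ identifies $G$ with $\widehat G$. The maps
$T,S:\Z^n\to G$ are injective, $T(\Z^n)$ is discrete and cocompact, and
$T(\Z^n)^\perp=S(\Z^n)$.
\end{prp}

See Appendix~\ref{app:selfdual} for the proof.

Let $\ep$ be a semicharacter of $CD^t$ and $\delta$ a semicharacter of
$AB^t$. Put
\[
 \widetilde\cH=\cH(\Z^n\times\R^n,\Omega),\qquad
 K_\ep=\{(Km,\ep(m)):m\in\Z^n\}.
\]
Then $K_\ep$ is a closed central subgroup of $\widetilde\cH$, and
$\cH_\ep=\widetilde\cH/K_\ep$ is a Heisenberg group over $G$. Let $\pi$
be its irreducible representation. By Lemma~\ref{lem:Omega}, the
operators
\begin{equation}\label{eq:generators}
 u_x=\pi(Tx,1),\qquad u'_y=\pi(Sy,\delta(y))
\end{equation}
satisfy \eqref{eq:uu}. Here $\delta$ absorbs the sign contributed by
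$AB^t$.

\begin{dfn}\label{dfn:bimodule}
The \emph{Heisenberg bimodule} $E_g(\ep,\delta)$ is the
$A_\theta$--$A_{g\theta}$ imprimitivity bimodule obtained from
\eqref{eq:operations} and \eqref{eq:generators}.
\end{dfn}

In this presentation, a symmetry of the lattice acts by a block
diagonal matrix.

\begin{lem}\label{lem:conjugacy}
Let $W,W'\in\GL_n(\Z)$ preserve $\theta,\theta'$. Then
$g\rho(W^t)g^{-1}=\rho((W')^t)$ if and only if
\begin{equation}\label{eq:RPhi}
 RW=W'R,\qquad W\Phi W^t=\Phi.
\end{equation}
In that case $Q=\diag(W,W^{-t})$ preserves $\Omega$, and
\[
 QT=TW,\qquad QS=SW',\qquad QK=K(W')^{-t}.
\]
Moreover $W'$ preserves $AB^t$, while $(W')^{-t}$ preserves $CD^t$ and
commutes with $AD^t$.
\end{lem}

See Appendix~\ref{app:conjugacy} for the proof. Given a compatible
system, we let $\Gamma$ act on $\widetilde\cH$ by
$Q_\gamma(z,\zeta)=(Q_\gamma z,\zeta)$, where
$Q_\gamma=\diag(W_\gamma,W_\gamma^{-t})$. Invariance of $\ep$ always
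refers to the matrices $(W'_\gamma)^{-t}$, and invariance of $\delta$ to
the matrices $W'_\gamma$.

\begin{prp}\label{prp:projective}
Consider a compatible system for a discrete group $\Gamma$. If $\ep$ is
invariant, the action on $\widetilde\cH$ descends to $\cH_\ep$. If in
addition $\delta$ is invariant and $\mu(\cH_\ep)=0$, then
$E_g(\ep,\delta)$ carries an action compatible with $\alpha_W$ and
$\alpha_{W'}$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:conjugacy}, $Q_\gamma$ preserves $K_\ep$. It sends
$(Tx,1)$ to $(TW_\gamma x,1)$ and, for invariant $\delta$, it sends
$(Sy,\delta(y))$ to $(SW'_\gamma y,\delta(W'_\gamma y))$. If
$\mu(\cH_\ep)=0$, the implementing unitaries can be chosen to form a
representation of $\Gamma$. Now apply Lemma~\ref{lem:covariance} with
trivial characters.
\end{proof}

\section{Linearization of the implementing operators}\label{sec:linear}

Throughout this section $\Gamma$ is finite. We shall prove that
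$\mu(\cH_\ep)=0$ for a suitable choice of invariant $\ep$. We first
collect some standard devices from the theory of the Weil
representation.

\begin{lem}\label{lem:calculus}
Let $\Gamma$ act on a Heisenberg group $\cH$ over $G$.
\begin{enumerate}
\item If $G=G_1\oplus G_2$ is an invariant orthogonal decomposition and
$\cH_j$ is the preimage of $G_j$, then
$\mu(\cH)=\mu(\cH_1)+\mu(\cH_2)$.
\item Let $\mathcal N$ be a closed invariant abelian subgroup with
$\mathcal N\cap\T=\{1\}$, and let $\mathcal Z$ be its centralizer. Then
the \emph{reduction} $\mathcal Z/\mathcal N$ is a Heisenberg group, and
$\mu(\mathcal Z/\mathcal N)=\mu(\cH)$.
\item If $G$ has finite order $d^2$, then $d\mu(\cH)=0$.
\item Suppose that $G$ has odd order and that $\cH$ has an involutive
automorphism which commutes with $\Gamma$ and induces $-1$ on $G$. Then
$\mu(\cH)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The representation $\pi$ is the tensor product of those of $\cH_1$
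and $\cH_2$.

(ii) Let $N$ be the image of $\mathcal N$ in $G$. By Pontryagin duality,
$\mathcal Z/\mathcal N$ is a Heisenberg group over $N^\perp/N$. Let
$\pi_0$ be its representation, with implementing unitaries
$\cU^0_\gamma$. In $\Ind_{\mathcal Z}^{\cH}\pi_0$, the group $\mathcal N$
acts through multiplication by all the characters of $G/N^\perp$, and
these generate $L^\infty(G/N^\perp)$. By Mackey's imprimitivity theorem
the induced representation is irreducible, so it is $\pi$. The operators
$(\cU_\gamma f)(h)=\cU_\gamma^0f(\gamma^{-1}h)$ are unitary, since a
finite group of automorphisms preserves Haar measure. They implement the
action and have the same cocycle as the $\cU_\gamma^0$.

(iii) The representation $\pi$ has dimension $d$. Take determinants.

(iv) Let $\Pi$ implement the involution, with $\Pi^2=I$. The images under
$\pi$ of lifts of the points of $G$ form a basis of the matrix algebra.
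Conjugation by $\Pi$ permutes the lines they span, and fixes only the
line $\C I$. Hence $|\Tr\Pi|^2=1$. The operator $\cU_\gamma\Pi\cU_\gamma^*$
is a scalar multiple of $\Pi$ with the same nonzero trace, so it equals
$\Pi$. The two eigenspaces of $\Pi$ are therefore invariant. As in (iii),
both of their dimensions annihilate $\mu(\cH)$, and these dimensions
differ by one.
\end{proof}

\begin{prp}\label{prp:local}
Let $(V,\omega)$ be a symplectic vector space over $\R$ or $\Q_2$, on which
$\Gamma$ acts by linear symplectic maps. Then $\mu(\cH(V,\omega))=0$.
\end{prp}

\begin{proof}
\emph{Step 1: the real case.} Polar decomposition with respect to an
invariant inner product gives an invariant complex structure compatible
with $\omega$. So $\Gamma$ acts through the unitary group, which acts
linearly on the Fock model of $\pi$.

\smallskip
\emph{Step 2: $2$-adic modules defined over $\Q$.} This step is a form of
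Weil's product formula \cite{Weil}. Suppose that $V=X\otimes\Q_2$ for a
$\Gamma$-lattice $X$. Scale $X$ so that $\omega$ takes values in
$2\mathcal O$ on $X_2=X\otimes\mathcal O$, and let $X_2^\#$ be the dual
lattice with respect to $\omega$. The reduction of $\cH(V,\omega)$ by
$X_2\times\{1\}$ is
\[
 \mathcal F_2=\cH(X_2^\#,\omega)/(X_2\times\{1\}).
\]
This group does not change when $\omega$ is replaced by a sufficiently
close invariant alternating form. The invariant alternating forms make up
a subspace defined over $\Q$, so we may assume that $\omega$ is rational
on $X$. After multiplying $X$ by an odd integer, we may also assume that
$\omega(X,X)\subseteq2\Z$.

Now reduce the real Heisenberg group $\cH(X\otimes\R,\omega)$ by
$X\times\{1\}$. The result is a Heisenberg group $\mathcal F$ over the
finite group $X^\#/X$, and $\mu(\mathcal F)=0$ by Step~1. The group
$X^\#/X$ is the orthogonal sum of its $2$-primary part and its odd part.
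The first factor of $\mathcal F$ is $\mathcal F_2$. The second has class
zero by Lemma~\ref{lem:calculus}(iv), applied to
$(z,\zeta)\mapsto(-z,\zeta)$. Hence $\mu(\mathcal F_2)=0$.

\smallskip
\emph{Step 3: arbitrary $2$-adic modules.} Reduction by a small invariant
$\mathcal O$-lattice and Lemma~\ref{lem:calculus}(iii) show that the class
is annihilated by a power of $2$. Restriction to a Sylow $2$-subgroup is
injective on such classes, so we may assume that $\Gamma$ is a $2$-group.

Let $Y$ be an irreducible $\Q\Gamma$-module. Roquette's theorem
\cite{Roq}, \cite[Theorem~9.4.1]{Bouc} provides a subgroup $H$, a quotient
$P$ of $H$ and a faithful irreducible $\Q P$-module $Y_0$ such that
\[
 Y\cong\Ind_H^\Gamma Y_0,\qquad \End_\Gamma(Y)\cong\End_P(Y_0),
\]
where $P$ is cyclic, dihedral, semidihedral or generalized quaternion. In
the first three cases $\End_P(Y_0)$ is a subfield $F$ of a cyclotomic field
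of $2$-power conductor. In the last case $Y_0$ is a quaternion algebra over
such a field $F$, and $P$ acts through left multiplication by elements of
reduced norm one which span $Y_0$.

The prime $2$ is totally ramified in $F$, so $F_2=F\otimes\Q_2$ is a field.
Thus $Y\otimes\Q_2$ is irreducible, unless $P$ is generalized quaternion
and the quaternion algebra splits over $F_2$. In that exceptional case
\[
 Y\otimes\Q_2\cong Z\oplus Z,\qquad Z=\Ind_H^\Gamma Z_0,
\]
where $Z$ is irreducible and $P$ acts on $Z_0=F_2^2$ through $\SL_2(F_2)$.
Give $Z_0$ the symplectic form $\Tr_{F_2/\Q_2}\circ\det$, and view $Z$ as an
orthogonal sum of $r=[\Gamma:H]$ copies of $Z_0$. Since $H^2(P,\T)=0$, the
group $P$ acts linearly on the Heisenberg representation of $Z_0$. The
wreath product $P\wr S_r$ then acts linearly on its $r$-th tensor power.
The action of $\Gamma$ on $Z$ factors through $P\wr S_r$, so $Z$ has class
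zero.

Add to $V$, orthogonally, one copy of each exceptional module $Z$ that
occurs in $V$ with odd multiplicity. This does not change the class, and
the resulting module is defined over $\Q$. Step~2 finishes the proof.
\end{proof}

\begin{thm}\label{thm:linear}
Consider a compatible system for a finite group $\Gamma$. Let $\ep$ be an
invariant semicharacter of $CD^t$ such that $\ep^q=1$ for some $q=2^a$ with
$a\geq1$. Then $\mu(\cH_\ep)=0$.
\end{thm}

\begin{proof}
\emph{Step 1: we may assume that $\det D\neq0$.} The $W$-invariant
skew-symmetric matrices form a real vector space defined over $\Q$. The
polynomial $\eta\mapsto\det(C\eta+D)$ on this space is nonzero at $\theta$.
It is therefore nonzero at some invariant matrix $N$ with even integer
entries. Replace $(\theta,g)$ by $(\theta-N,g\nu(N))$. This preserves
\eqref{eq:conjugacy} and replaces $D$ by $CN+D$. The matrices $R$, $\Phi$
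and $K$ stay the same, while $\Omega$ changes by $-x^tNx'$, which is even on
$\Z^n\times\R^n$. So $\cH_\ep$ and its $\Gamma$-action stay the same.

\smallskip
\emph{Step 2: passage to a finite group.} Now \eqref{eq:pairings} and
\eqref{eq:Omega} show that $\Omega$ is nondegenerate on $\R^{2n}$. The
reduction of $\cH(\R^{2n},\Omega)$ by $K_\ep$ is a Heisenberg group over
\[
 G_1=(D^{-1}\Z^n\times\R^n)/K\Z^n,
\]
and its class is zero by Proposition~\ref{prp:local}. The open subgroup $G$
of $G_1$ is self-dual, so $G_1=G\oplus G^\perp$. Put
\[
 \Lambda=\Z^n,\qquad X=D^{-t}\Z^n,\qquad \omega(m,m')=m^tCD^tm',
\]
with $\Gamma$ acting by the matrices $(W'_\gamma)^{-t}$. By
\eqref{eq:annihilator}, the map $K$ identifies $X/\Lambda$ with $G^\perp$.
The preimage of $G^\perp$ is $\mathcal F=\cH(X,\omega)/\Lambda_\ep$, and the
preimage of $G$ is $\cH_\ep$. Hence
\[
 \mu(\cH_\ep)=-\mu(\mathcal F)
 =-\mu(\mathcal F_{\mathrm{odd}})-\mu(\mathcal F_2),
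\]
where the last two groups lie over the odd and $2$-primary parts of
$X/\Lambda$. Note that $\ep$ is constant on the cosets of $q\Lambda$.

\smallskip
\emph{Step 3: the odd part.} Let $X_o/\Lambda$ be the odd part of
$X/\Lambda$. Then $qX_o+\Lambda=X_o$ and $qX_o\cap\Lambda=q\Lambda$. Thus
\[
 \mathcal F_{\mathrm{odd}}\cong\cH(qX_o,\omega)/(q\Lambda\times\{1\}).
\]
The involution $(z,\zeta)\mapsto(-z,\zeta)$ and
Lemma~\ref{lem:calculus}(iv) give $\mu(\mathcal F_{\mathrm{odd}})=0$.

\smallskip
\emph{Step 4: the $2$-primary part.} Put $\Lambda_2=\mathcal O^n$ and
$X_2=D^{-t}\mathcal O^n$, and extend $\ep$ to $\Lambda_2$ by continuity. The
real and $2$-adic meanings of \eqref{eq:product} agree on
$X\cap\Z[\frac12]^n$. Therefore
\[
 \mathcal F_2\cong\cH(X_2,\omega)/(\Lambda_2)_\ep.
\]
The lattice $X_2$ need not be the dual of $\Lambda_2$, and $\omega$ may be
degenerate. We correct both defects by passing to a direct summand.

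The endomorphism $s=AD^t$ of $\Lambda_2$ commutes with $\Gamma$. It is
self-adjoint for $\omega$, because
\[
 CD^ts=-DC^tAD^t=DA^tCD^t=s^tCD^t.
\]
Let $\Lambda_2=\Lambda^0\oplus\Lambda^1$ be its Fitting decomposition. Thus
$s^j\to0$ on $\Lambda^0$, and $s$ is an automorphism of $\Lambda^1$. Both
summands are $\Gamma$-invariant. They are orthogonal, since
\[
 \omega(m_0,m_1)=\omega(s^jm_0,s^{-j}m_1)\longrightarrow0
 \qquad(m_0\in\Lambda^0,\ m_1\in\Lambda^1).
\]
Put $V=\Q_2\Lambda^0$ and $X^0=X_2\cap V$. From $sX_2\subseteq\Lambda_2$ we
obtain
\begin{equation}\label{eq:fitting}
 X_2=X^0\oplus\Lambda^1,\qquad sX^0\subseteq\Lambda^0\subseteq X^0.
\end{equation}

We claim that
\begin{equation}\label{eq:dual}
 X^0=\{m\in V:\omega(\Lambda^0,m)\subseteq\mathcal O\}.
\end{equation}
The inclusion from left to right is clear. If $m$ lies in the right-hand
side, then orthogonality gives $\omega(\Lambda_2,m)\subseteq\mathcal O$,
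which says that $CD^tm\in\mathcal O^n$. By \eqref{eq:blocks},
\[
 D^t(1-s)m=(I_n-D^tA)D^tm=B^tCD^tm\in\mathcal O^n.
\]
So $(1-s)m\in X^0$, and then $m=\sum_{j\geq0}s^j(1-s)m\in X^0$. This proves
the claim.

Since $X^0$ is compact, \eqref{eq:dual} shows that $\omega$ is nondegenerate
on $V$. By \eqref{eq:fitting} we have
$\mathcal F_2\cong\cH(X^0,\omega)/(\Lambda^0)_\ep$, and by \eqref{eq:dual}
this is the reduction of $\cH(V,\omega)$ by $(\Lambda^0)_\ep$.
Proposition~\ref{prp:local} gives $\mu(\mathcal F_2)=0$.
\end{proof}

\section{Equivariant Heisenberg bimodules}\label{sec:bimodule}

The sufficiency of the condition in Theorem~\ref{thm:main} now follows
quickly. For its necessity we need to know which gauge automorphisms are
inner. For $v\in\R^n$, let $\beta_v$ be the gauge automorphism
$U_x\mapsto e(x^tv)U_x$ of either torus. Recall that the centre of
$A_{\theta'}$ is the closed span of the $U_k^{\theta'}$ with $k$ in
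\[
 H=\{k\in\Z^n:\theta'k\in\Z^n\}.
\]
It is isomorphic to $C(\widehat H)$. Under this isomorphism the
$U_k^{\theta'}$ become scalar multiples of the characters of the connected
torus $\widehat H$, and gauge automorphisms become translations.

Let $\cG$ be the group of unitaries $z\in A_{\theta'}$ for which $\Ad z$ is a
gauge automorphism. Let $\cG_0$ be the subgroup of all $\exp(ih)$ with $h$
central and self-adjoint.

\begin{lem}\label{lem:inner}
The map $k\mapsto U_k^{\theta'}\cG_0$ is an isomorphism from $\Z^n$ onto
$\cG/\cG_0$. In particular, only countably many gauge automorphisms of
$A_{\theta'}$ are inner.
\end{lem}

\begin{proof}
Suppose that $zU_y^{\theta'}=e(y^tv)U_y^{\theta'}z$ for all $y$. Choose $k$
at which $z$ has a nonzero Fourier coefficient. Comparing coefficients gives
$\Ad U_k^{\theta'}=\Ad z$, so $(U_k^{\theta'})^*z$ is central. The lemma
follows because each continuous map $\widehat H\to\T$ is homotopic to exactly
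one character.
\end{proof}

Write $E=E_g(\ep,\delta)$, and let $r(z)$ be right multiplication by
$z\in A_{\theta'}$ on $E$. An $(\mathrm{id},\alpha')$-automorphism of $E$ is a
unitary of the left Hilbert $A_\theta$-module $E$. It therefore equals $r(z)$
for a unique unitary $z\in A_{\theta'}$, and then $\alpha'=\Ad z^*$.

\begin{prp}\label{prp:necessary}
Let $W,W'\in\GL_n(\Z)$ preserve $\theta,\theta'$. If $E$ has an
$(\alpha_W,\alpha_{W'})$-automorphism $V$, then
$g\rho(W^t)g^{-1}=\rho((W')^t)$.
\end{prp}

\begin{proof}
We verify \eqref{eq:RPhi}. Put $w_v=\pi((0,v),1)$ for $v\in\R^n$. By
\eqref{eq:Omega}, \eqref{eq:pairings} and Lemma~\ref{lem:covariance}, $w_v$ is
a $(\beta_{-v},\beta_{-R^{-t}v})$-automorphism of $E$, and
\begin{equation}\label{eq:ww}
 w_vw_{v'}=e\bigl(\tfrac12v^t\Phi v'\bigr)w_{v+v'}.
\end{equation}
Since $\alpha_W\beta_v\alpha_W^{-1}=\beta_{W^{-t}v}$, the map
$Vw_vV^{-1}w_{W^{-t}v}^{-1}$ is an
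$(\mathrm{id},\beta_{\Delta v})$-automorphism, where
$\Delta=(RW)^{-t}-(W'R)^{-t}$. Hence $\beta_{\Delta v}$ is inner for every
$v\in\R^n$. Lemma~\ref{lem:inner} forces $\Delta=0$, that is, $RW=W'R$.

It follows that
\[
 Vw_vV^{-1}=r(z_v)w_{W^{-t}v}
\]
for central unitaries $z_v$. Gauge automorphisms act trivially on
$\cG/\cG_0$. So by \eqref{eq:ww}, the map $v\mapsto z_v\cG_0$ is a
homomorphism from the divisible group $\R^n$ to $\Z^n$, and it must be
trivial. Write $z_v=\exp(ih_v)$ with $h_v\in C(\widehat H,\R)$. Computing the
commutator of $Vw_vV^{-1}$ and $Vw_{v'}V^{-1}$ in two ways gives
\[
 e\bigl(v^t(\Phi-W^{-1}\Phi W^{-t})v'\bigr)
 =\exp i\bigl(h_v-\beta'(h_v)+\beta(h_{v'})-h_{v'}\bigr)
\]
for gauge automorphisms $\beta,\beta'$. The real function in the last
parentheses is constant, because its exponential is constant and $\widehat H$
is connected. It also has mean zero, so it vanishes. As $v$ and $v'$ are
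arbitrary, $\Phi=W^{-1}\Phi W^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii)$\Rightarrow$(i). Let $\ep$ and $\delta$ be invariant semicharacters. The
values of $\ep$, together with $-1$, generate a finitely generated subgroup of
$\T$. Compose $\ep$ with a projection of this subgroup onto its $2$-primary
torsion. The projection fixes $-1$, so the result is again an invariant
semicharacter, and it satisfies the hypothesis of Theorem~\ref{thm:linear}.
Proposition~\ref{prp:projective} now gives (i). The statement about crossed
products follows from \cite{Co,CMW}.

\smallskip
(i)$\Rightarrow$(ii). Let $(V_\gamma)$ be a compatible action on
$E=E_g(\ep,\delta)$. Condition \eqref{eq:conjugacy} holds by
Proposition~\ref{prp:necessary}, so the automorphisms $Q_\gamma$ of
$\widetilde\cH$ are defined. For $b\in\R^n$, define another automorphism by
\[
 c_b\bigl((x,v),\zeta\bigr)=\bigl((x,v),\,\zeta e(v^tR^{-1}b)\bigr).
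\]
By \eqref{eq:RPhi}, $Q_\gamma c_bQ_\gamma^{-1}=c_{W'_\gamma b}$. We thus have
an action of $\R^n\rtimes_{W'}\Gamma$ on $\widetilde\cH$. It induces an action
on pairs of semicharacters, through the subsets $\{(Km,\ep(m))\}$ and
$\{(Sy,\delta(y))\}$. The element $c_b$ multiplies $\ep$ by $e(m^tb)$ and
$\delta$ by $e(y^t\theta'b)$. For $k\in\Z^n$, formula \eqref{eq:pairings} shows
that $c_k$ is conjugation by $(Sk,1)$.

The stabilizer $\widetilde\Gamma$ of $\ep$ is therefore an extension of
$\Gamma$ by $\Z^n$. An element $a\in\widetilde\Gamma$ lying over $\gamma$ acts
on $\cH_\ep$. By Lemma~\ref{lem:covariance}, an implementing unitary $\cU_a$ is
an $(\alpha_{W_\gamma},\beta\alpha_{W'_\gamma})$-automorphism of $E$. Here
$\beta$ is a gauge automorphism, which is trivial exactly when $a$ fixes
$\delta$. Consequently $\cU_a\in r(\cG)V_\gamma$. Replacing $a$ by $c_ka$
multiplies $\cU_a$ on the left by $r(U_k^{\theta'})$, up to a scalar. By
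Lemma~\ref{lem:inner}, there is exactly one $a_\gamma\in\widetilde\Gamma$ over
$\gamma$ such that
\[
 \cU_{a_\gamma}\in r(\cG_0)V_\gamma.
\]
The $V_\gamma$ form an action and normalize $r(\cG_0)$, so uniqueness implies
that $\gamma\mapsto a_\gamma$ is a homomorphism. Since $\cG_0$ is central in
$A_{\theta'}$, each $a_\gamma$ fixes $\delta$ as well as $\ep$.

Finally, $H^1(\Gamma,\R^n)=0$ because $\Gamma$ is finite. So there is
$b\in\R^n$ with $a_\gamma=c_b^{-1}Q_\gamma c_b$ for all $\gamma$, and the pair
$c_b(\ep,\delta)$ is invariant.
\end{proof}

\section{Applications}\label{sec:applications}

We first determine the finite groups for which invariant semicharacters always
exist. We then show that their absence can be detected by the trace on the
$K_0$-group of a crossed product. In this section an \emph{alternating
$\Gamma$-lattice} is a $\Gamma$-lattice $X$ with an invariant integral
alternating form $N$.

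\subsection{Existence of invariant semicharacters}

If $\ep$ is a semicharacter of $N$ and $a\in\Gamma$, then
\eqref{eq:semicharacter} gives
\begin{equation}\label{eq:test}
 \frac{\ep(ax)}{\ep(x)}=(-1)^{N(x,ax)}\ep(ax-x).
\end{equation}
If $a^2=1$, then $N(x,ax)=N(ax,x)$, and so $N(x,ax)=0$.

\begin{prp}\label{prp:good}
An alternating $\Gamma$-lattice $(X,N)$ has an invariant semicharacter in each
of the following cases:
\begin{enumerate}
\item $\Gamma$ is cyclic, or is generated by two involutions;
\item $\Gamma$ is finite, with cyclic or dihedral Sylow $2$-subgroups;
\item $X$ has rank at most three.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Fix a semicharacter $\ep_0$. For $a\in\Gamma$, the function
$x\mapsto\ep_0(ax)/\ep_0(x)$ is a character which is trivial on $\ker(a-1)$. It
therefore defines a character $\chi_a$ of $(a-1)X$ by
$\chi_a(ax-x)=\ep_0(ax)/\ep_0(x)$. If a character $\chi$ of $X$ extends
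$\chi_a$, then $\ep_0/\chi$ is $a$-invariant. Characters of subgroups always
extend, which settles the cyclic case.

If $a$ is an involution, \eqref{eq:test} shows that $\chi_a$ is the restriction
of $\ep_0$ to $(a-1)X$. For two involutions $a$ and $b$, the characters
$\chi_a$ and $\chi_b$ thus agree on $(a-1)X\cap(b-1)X$. So they have a common
extension.

(ii) By (i), some semicharacter $\ep$ is invariant under a Sylow $2$-subgroup
$P$. The product $\prod_{\gamma\in\Gamma/P}\ep\circ\gamma^{-1}$ is
$\Gamma$-invariant. It has an odd number of factors, so it is a semicharacter
of $N$.

(iii) If $N$ takes only even values, take $\ep=1$. Otherwise the quotient of
$X/2X$ by the radical of $N$ modulo $2$ has order four. Let $\ep(x)=1$ if $x$
maps to zero in this quotient, and $\ep(x)=-1$ otherwise.
\end{proof}

\subsection{Lattices without invariant semicharacters}

By \eqref{eq:test}, there is no invariant semicharacter if some $a,b\in\Gamma$
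and $x,y\in X$ satisfy
\begin{equation}\label{eq:bad}
 ax-x=by-y,\qquad N(x,ax)\not\equiv N(y,by)\pmod2.
\end{equation}
The first and third examples below were suggested by group actions on the Bolza
and Macbeath curves; compare the study of invariant theta characteristics in
\cite{BD}.

\begin{exa}\label{exa:Q8}
Let $X$ be the lattice of Hurwitz quaternions, spanned by
$\mathbf i,\mathbf j,\mathbf k$ and
$h=\frac12(1+\mathbf i+\mathbf j+\mathbf k)$. Let $Q_8$ act by left
multiplication, and put
\[
 N(x,y)=\operatorname{Re}\bigl(\bar xy(\mathbf i+\mathbf j)\bigr).
\]
This form is invariant, alternating and integral. It is unimodular, because
$\operatorname{Re}(\bar xy)$ has Gram determinant $\frac14$ on $X$ and right
multiplication by $\mathbf i+\mathbf j$ has determinant $4$. Using
$\mathbf ih=h\mathbf k$, we find
\[
 \mathbf ih-h=-1-\mathbf j=\mathbf j\mathbf j-\mathbf j,\qquad
 N(h,\mathbf ih)=0,\qquad N(\mathbf j,\mathbf j\mathbf j)=-1.
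\]
So \eqref{eq:bad} holds.
\end{exa}

\begin{exa}\label{exa:42}
Let $\Z_4\times\Z_2$ act on $\C^3$ through the generators $a=\diag(i,i,1)$ and
$b=\diag(-1,1,1)$. Put
\[
 N(z,w)=\operatorname{Im}
 \bigl(\bar z_1w_1+\tfrac12\bar z_2w_2+\tfrac12\bar z_3w_3\bigr),\qquad
 x=(1,0,1),\qquad y=\bigl(\tfrac{1-i}2,1,i\bigr).
\]
Let $X$ be the lattice spanned by the orbits of $x$ and $y$. For
$\gamma=a^jb^l$ we have
\[
 N(x,\gamma x)=(-1)^l\operatorname{Im}i^j,\qquad
 N(y,\gamma y)=\tfrac{1+(-1)^l}2\operatorname{Im}i^j,\qquad
 N(x,\gamma y)=\tfrac12\pm\tfrac12,
\]
so $N$ is integral on $X$. Also $ax-x=(i-1,0,0)=by-y$, while $N(x,ax)=1$ and
$N(y,by)=0$. So \eqref{eq:bad} holds.
\end{exa}

\begin{exa}\label{exa:222}
Let $a_1,a_2,a_3$ generate $\Z_2^3$, and let $f_1,f_2,f_3$ be the standard
basis of $\Q^3$. For nonempty $I\subseteq\{1,2,3\}$, put
$f_I=\sum_{j\in I}f_j$. Let $\chi_I$ be the character with $\chi_I(a_j)=-1$
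exactly for $j\in I$. Let the group act on $V_I=\Q^3/\Q f_I$ through $\chi_I$,
and give $\bigoplus_IV_I$ the form
\[
 N(v,w)=\frac14\sum_I\det(f_I,v_I,w_I).
\]
Let $x_j$ be the vector all of whose components are represented by $f_j$, and
let $X$ be spanned by the orbits of $x_1,x_2,x_3$. Then $N(x_j,\gamma x_j)=0$
and
\[
 N(x_1,\gamma x_2)=\tfrac14\chi_{\{3\}}(\gamma)
 \bigl(1+\chi_{\{1\}}(\gamma)\bigr)\bigl(1+\chi_{\{2\}}(\gamma)\bigr)\in\Z.
\]
The other pairs are symmetric to this one, so $N$ is integral on $X$. The
vectors $y_j=a_jx_j-x_j$ satisfy $y_1+y_2+y_3=0$ and $N(y_1,y_2)=1$. By
\eqref{eq:test}, an invariant semicharacter would have $\ep(y_j)=1$ for all
$j$. This leads to the contradiction $1=\ep(-y_3)=\ep(y_1+y_2)=-1$.
\end{exa}

\begin{prp}\label{prp:bad}
Let $\Gamma$ be a finite group whose Sylow $2$-subgroups are neither cyclic nor
dihedral. Then there is a faithful unimodular alternating $\Gamma$-lattice with
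no invariant semicharacter.
\end{prp}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup. Its abelianization is not cyclic. If the
abelianization has order at least eight, it maps onto $\Z_4\times\Z_2$ or
$\Z_2^3$. If it has order four, then $P$ is dihedral, semidihedral or
generalized quaternion by Taussky's theorem \cite[Satz~III.11.9]{Hup}. In the
last two cases $P$ contains $Q_8$. So some subgroup $H$ of $\Gamma$ maps onto a
group from one of the three examples. Let $(X,N)$ be the lattice of that
example, viewed as an alternating $H$-lattice.

Put $X_1=\Ind_H^\Gamma X\oplus\Z\Gamma$. Give it the form $N_1$ which is the
orthogonal sum of the translates of $N$ and the zero form on $\Z\Gamma$. The
group $\Gamma$ acts faithfully on $X_1\oplus\operatorname{Hom}(X_1,\Z)$ and
preserves the unimodular form
\[
 \bigl((x,\xi),(x',\xi')\bigr)\longmapsto N_1(x,x')+\xi'(x)-\xi(x').
\]
An invariant semicharacter of this form would restrict to an $H$-invariant
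semicharacter of $(X,N)$.
\end{proof}

\subsection{Crossed products that are not Morita equivalent}

\begin{prp}\label{prp:counterexample}
Let $W:\Gamma\to\GL_n(\Z)$ be an injective homomorphism from a finite group.
Let $N$ be a unimodular $W$-invariant integral skew-symmetric matrix with no
invariant semicharacter. Let $N_1,\ldots,N_d$ be a basis of the rational
invariant skew-symmetric matrices, and put $\theta=\sum_jt_jN_j$, where
$t_1,\ldots,t_d\in\R$ are algebraically independent. Then $A_\theta$ and
$A_{\theta+N}$ are simple. The crossed products
\[
 A_\theta\rtimes_{\alpha_W}\Gamma\qquad\text{and}\qquad
 A_{\theta+N}\rtimes_{\alpha_W}\Gamma
\]
each have a unique tracial state, and they are not Morita equivalent.
\end{prp}

\begin{proof}
\emph{Step 1: simplicity and traces.} If $x\in\Z^n$ and $\theta x\in\Z^n$, then
$N_jx=0$ for all $j$. So $Nx=0$ and $x=0$. Hence $\theta$ and $\theta+N$ are
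nondegenerate, and both tori are simple with a unique tracial state.

Let $\tau$ be a tracial state on either crossed product, and let $v_\gamma$ be
the canonical unitary of an element $\gamma\neq1$. The elements $U_xv_\gamma$,
$x\in\Z^n$, are orthonormal for $\tau$. Conjugation by $U_y$ shows that
$|\tau(U_xv_\gamma)|$ is constant on the cosets of the infinite group
$(I_n-W_\gamma)\Z^n$. By Bessel's inequality $\tau(U_xv_\gamma)=0$, so $\tau$ is
the canonical trace.

\smallskip
\emph{Step 2: the range of the trace.} Let $\eta$ be a real invariant
skew-symmetric matrix. Let $\mathcal A$ be the algebra of sections of the
continuous field $(A_{s\eta})_{0\leq s\leq1}$. We use two known facts. First,
the evaluation maps
$\mathcal A\rtimes\Gamma\to A_{s\eta}\rtimes\Gamma$ induce isomorphisms on
$K$-theory \cite[Corollary~1.11]{ELPW}. Second, if a class in $K_0(\mathcal A)$
has the values $\xi_0\in K^0(\T^n)$ and $\xi_1\in K_0(A_\eta)$ at the endpoints,
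then Elliott's formula reads
\[
 (\tau_\eta)_*(\xi_1)=\sum_{|I|\ \mathrm{even}}\chern_I(\xi_0)\pf(\eta_I);
\]
see \cite{Ell} and also \cite[Section~6]{Ya}. Here $\tau_\eta$ is the canonical
trace, $\eta_I$ is a principal submatrix, and $\chern_I(\xi_0)\in\Z$ are the
coefficients of the Chern character. The sign convention in each degree plays
no role below.

For $\xi\in K^0_\Gamma(\T^n)$, let $f_\xi(\eta)$ be the right-hand side,
evaluated on the underlying nonequivariant class. The regular representation
$\mathcal A\rtimes\Gamma\to\mathrm M_{|\Gamma|}(\mathcal A)$ preserves the
normalized canonical traces in each fibre. At $s=0$ it induces the forgetful map
$K^0_\Gamma(\T^n)\to K^0(\T^n)$. It follows that the canonical trace maps
$K_0(A_\eta\rtimes\Gamma)$ onto
\[
 \frac1{|\Gamma|}\{f(\eta):f\in\mathcal P\},\qquad
 \mathcal P=\{f_\xi:\xi\in K^0_\Gamma(\T^n)\}.
\]
We regard $\mathcal P$ as a group of polynomials on the space of invariant
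matrices. They have rational coefficients in the basis $(N_j)$, and integral
constant terms. The trivial line bundle gives $1\in\mathcal P$. Also
$\pf\in\mathcal P$. Indeed, the tangent space at the fixed point $0\in\T^n$ has
the invariant symplectic form $N^{-1}$, and hence an invariant complex structure.
Its equivariant Bott class extends by zero to $\T^n$, and the Chern character of
this extension generates $H^n(\T^n,\Z)$.

\smallskip
\emph{Step 3: comparison of the ranges.} Suppose that the crossed products are
Morita equivalent. Since their traces are unique, there is $\lambda>0$ such that
\[
 \{f(\theta+N):f\in\mathcal P\}=\lambda\{f(\theta):f\in\mathcal P\}.
\]
So $\lambda=f_1(\theta+N)$ and $1=\lambda f_2(\theta)$ for some
$f_1,f_2\in\mathcal P$. By algebraic independence, $f_1(\eta+N)f_2(\eta)=1$
identically. Thus $f_1$ and $f_2$ are integer constants, and $\lambda=1$. Using
algebraic independence again, we find $\xi\in K^0_\Gamma(\T^n)$ such that
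\[
 f_\xi(\eta)=\pf(N+\eta)\qquad\text{for all invariant }\eta.
\]
Let $c$ be the skew-symmetric matrix of $c_1(\xi)$. It is an alternating form on
$H_1(\T^n,\Z)=\Z^n$, invariant under the matrices $W_\gamma^{-t}$. Since
$\pf(N)=\pm1$, comparing linear terms gives
\[
 \sum_{i<j}c_{ij}\eta_{ij}=\pm\sum_{i<j}(N^{-1})_{ij}\eta_{ij}
\]
for invariant $\eta$, with a fixed sign. Both sides are $\Gamma$-invariant
functionals on $\mathcal T_n(\R)$. By averaging they agree everywhere, so
$c=\pm N^{-1}$.

\smallskip
\emph{Step 4: an invariant semicharacter.} The determinant of $\xi$ is an
equivariant line bundle on $\T^n=\R^n/\Z^n$ with Chern class $c$. Give it an
invariant metric and a unitary connection of constant curvature. Averaging over
$\Gamma$ makes the connection invariant without changing the curvature. Let
$\ep(m)$ be the holonomy around the loop $s\mapsto sm$, for $m\in\Z^n$. Then
$\ep$ is invariant under all $W_\gamma^{-t}$. The integral of the constant form
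$c$ over the triangle with vertices $0,m,m+m'$ is $\frac12m^tcm'$, so $\ep$ is a
semicharacter of $c$. Since $NW_\gamma=W_\gamma^{-t}N$ and $N^tcN=\mp N$, the
function $x\mapsto\ep(Nx)$ is an invariant semicharacter of $N$. This
contradicts the hypothesis.
\end{proof}

\subsection{The admissible groups and dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(i)$\Rightarrow$(ii). The forms $CD^t$ and $AB^t$ are invariant by
Lemma~\ref{lem:conjugacy}. They have invariant semicharacters by
Proposition~\ref{prp:good}(ii), so Theorem~\ref{thm:main} applies.

(ii)$\Rightarrow$(iii). This follows from \cite{Co,CMW}.

(iii)$\Rightarrow$(i). If (i) fails, take $(W,N)$ from Proposition~\ref{prp:bad}
and $\theta$ from Proposition~\ref{prp:counterexample}. The matrix $\nu(N)$
commutes with every $\rho(W_\gamma^t)$. Hence $(\theta,\nu(N),W,W)$ is a
compatible system, and it violates (iii).
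\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For cyclic $\Gamma$ we have $H^2(\Gamma,\T)=0$, so (i) follows from
Propositions~\ref{prp:good}(i) and~\ref{prp:projective}. In case (ii), apply
Theorem~\ref{thm:main} with $\ep=\delta=1$. In case (iii), combine that theorem
with Proposition~\ref{prp:good}(iii).

Example~\ref{exa:Q8} and Proposition~\ref{prp:counterexample} give a compatible
system for $Q_8$ in dimension four whose crossed products $\mathcal B$ and
$\mathcal B'$ are not Morita equivalent. For $n>4$, extend $\theta$ and $N$ by
zero, and $W$ by the trivial representation. The crossed products become
$\mathcal B\otimes C(\T^{n-4})$ and $\mathcal B'\otimes C(\T^{n-4})$. Both
$\mathcal B$ and $\mathcal B'$ have trivial centre, since each has a unique
tracial state and that state is faithful. A Morita equivalence of the tensor
products would identify their centres and pass to the fibres over corresponding
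points. It would therefore give $\mathcal B\sim_M\mathcal B'$.
\end{proof}

\begin{rmk}
Condition (i) of Theorem~\ref{thm:main} must refer to bimodules attached to $g$.
To see this, take $(W,N)$ as in Example~\ref{exa:Q8}, and let $\theta=0$, $W'=W$
and $g=\begin{psmallmatrix}I_4&0\\N^{-1}&I_4\end{psmallmatrix}$. Then
\eqref{eq:conjugacy} holds and $CD^t=N^{-1}$ has no invariant semicharacter. Yet
$g\theta=\theta$, so the two actions coincide.
\end{rmk}

\appendix
\section{Proofs for the construction of the Heisenberg group}\label{app}

We keep the notation of Section~\ref{sec:construction}.

\subsection{}\label{app:Omega}

\begin{proof}[Proof of Lemma~\ref{lem:Omega}]
Since $R^t=D^t-\theta C^t$, we have $CR^t+RC^t=CD^t+DC^t=0$. Hence
\[
 \Phi=-R^{-1}C=-\Phi^t.
\]
Next, $\theta'R=A\theta+B$ gives
\[
 (A^t+C^t\theta')R=(A^tC+C^tA)\theta+A^tD+C^tB=I_n,
\]
so that
\begin{equation}\label{eq:Rinverse}
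 A^t+C^t\theta'=R^{-1}.
\end{equation}
Transposing $\theta'R=A\theta+B$ also gives $-R^t\theta'=B^t-\theta A^t$.
Therefore the pair $(\theta x'+v',\,\Phi v'-x')$ occurring in \eqref{eq:Omega}
equals
\[
 (D^tm,0)\quad\text{for }(x',v')=Km,\qquad
 (B^ty,-R^{-1}y)\quad\text{for }(x',v')=Sy.
\]
This is \eqref{eq:pairings}, and the three pullbacks follow by substitution.

A point $(x',v')$ belongs to the left-hand side of \eqref{eq:annihilator} exactly
when $\Phi v'=x'$ and $\theta x'+v'\in\Z^n$. Write $v'=R^tm$. The first condition
says that $(x',v')=Km$, and the second then says that $D^tm\in\Z^n$.
\end{proof}

\subsection{}\label{app:selfdual}

\begin{proof}[Proof of Proposition~\ref{prp:selfdual}]
Suppose that $z\in\Z^n\times\R^n$ pairs trivially with all of $G$. By
\eqref{eq:annihilator}, $z=Km$ with $C^tm$ and $D^tm$ both integral. Then
$m=AD^tm+BC^tm\in\Z^n$. So the map $G\to\widehat G$ is injective.

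A character of $G$ has the form $(x,v)\mapsto e(x^ta+v^tb)$, where $a,b\in\R^n$
and $k=Ca+Rb\in\Z^n$. Put $x'=-A^tk$ and $v'=a-B^tk-\theta x'$. Then
$\theta x'+v'\equiv a\pmod{\Z^n}$, and
\[
 R(\Phi v'-x')=-Cv'-Rx'=-Ca+(CB^t+DA^t)k=Rb.
\]
So the character is $e(\Omega(\,\cdot\,,(x',v')))$. The continuous bijection
$G\to\widehat G$ is a homeomorphism by the open mapping theorem.

The subgroup $T\Z^n+K\Z^n$ equals $\Z^n\times R^t\Z^n$, and the sum is direct.
Thus $T$ embeds $\Z^n$ in $G$ as a discrete subgroup, with compact quotient
$\R^n/R^t\Z^n$. The annihilator of $T\Z^n$ in $\Z^n\times\R^n$ consists of the
points $(x',v')$ with $\theta x'+v'\in\Z^n$. The map
$(x',v')\mapsto(x',\theta x'+v')$ identifies it with $\Z^{2n}$, and sends $Sy+Km$
to $g^t(y,m)$. Since $g^t\in\GL_{2n}(\Z)$, the annihilator is
$S\Z^n\oplus K\Z^n$.
\end{proof}

\subsection{}\label{app:conjugacy}

\begin{proof}[Proof of Lemma~\ref{lem:conjugacy}]
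Let $L_1,L_1^*,L_2,L_2^*$ denote $\R^n$ equipped with the operators
$W,W^{-t},W',(W')^{-t}$, respectively. By hypothesis, $\theta:L_1\to L_1^*$ and
$\theta':L_2\to L_2^*$ are intertwiners. Written in blocks, the conjugacy
condition says that
\[
 A:L_1^*\to L_2^*,\qquad B:L_1\to L_2^*,\qquad
 C:L_1^*\to L_2,\qquad D:L_1\to L_2
\]
are intertwiners. Condition \eqref{eq:RPhi} says the same of $R:L_1\to L_2$ and
$\Phi:L_1^*\to L_1$. The first statement implies the second, because
$R=C\theta+D$ and $\Phi=-R^{-1}C$. The converse follows from the formulas
\[
 C=-R\Phi,\qquad D=R-C\theta,\qquad A=R^{-t}+\theta'C,\qquad B=\theta'R-A\theta,
\]
of which the third is \eqref{eq:Rinverse} transposed. The remaining assertions
hold because all the matrices involved are built from these intertwiners and their
transposes by sums and compositions.
\end{proof}

\begin{thebibliography}{ELPW10}

\bibitem[Ati71]{At} M.~F. Atiyah, \emph{Riemann surfaces and spin structures},
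Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 47--62.

\bibitem[BCHL18]{BCHL} C.~B\"onicke, S.~Chakraborty, Z.~He and H.-C. Liao,
\emph{Isomorphism and Morita equivalence classes for crossed products of
irrational rotation algebras by cyclic subgroups of $SL_2(\Z)$}, J. Funct. Anal.
\textbf{275} (2018), 3208--3243.

\bibitem[Bou10]{Bouc} S.~Bouc, \emph{Biset functors for finite groups}, Lecture
Notes in Math. 1990, Springer, 2010.

\bibitem[BD24]{BD} H.~W. Braden and L.~Disney-Hogg, \emph{Orbits of theta
characteristics}, arXiv:2404.09890.

\bibitem[Cha21]{Ch} S.~Chakraborty, \emph{Tracing projective modules over
noncommutative orbifolds}, arXiv:2102.07691.

\bibitem[CK26]{CK} S.~Chakraborty and P.~K. Kundu, \emph{Equivariant Morita
equivalence for finite cyclic group actions on noncommutative tori},
arXiv:2610.38695.

\bibitem[CL17]{CL} S.~Chakraborty and F.~Luef, \emph{Metaplectic transformations
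and finite group actions on noncommutative tori}, arXiv:1705.11194.

\bibitem[Com84]{Co} F.~Combes, \emph{Crossed products and Morita equivalence},
Proc. London Math. Soc. (3) \textbf{49} (1984), 289--306.

\bibitem[CMW84]{CMW} R.~E. Curto, P.~S. Muhly and D.~P. Williams, \emph{Cross
products of strongly Morita equivalent $C^*$-algebras}, Proc. Amer. Math. Soc.
\textbf{90} (1984), 528--530.

\bibitem[ELPW10]{ELPW} S.~Echterhoff, W.~L\"uck, N.~C. Phillips and S.~Walters,
\emph{The structure of crossed products of irrational rotation algebras by finite
subgroups of $SL_2(\Z)$}, J. Reine Angew. Math. \textbf{639} (2010), 173--221.

\bibitem[Ell84]{Ell} G.~A. Elliott, \emph{On the $K$-theory of the $C^*$-algebra
generated by a projective representation of a torsion-free discrete abelian
group}, Operator algebras and group representations, Vol.~I, Pitman, 1984,
157--184.

\bibitem[Hup67]{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

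\bibitem[Li04]{Li} H.~Li, \emph{Strong Morita equivalence of higher-dimensional
noncommutative tori}, J. Reine Angew. Math. \textbf{576} (2004), 167--180.

\bibitem[Mor25]{Rat} \emph{Morita equivalence classes for crossed product of
rational rotation algebras}, arXiv:2505.19869.

\bibitem[Mum91]{Mum} D.~Mumford, with M.~Nori and P.~Norman, \emph{Tata lectures
on theta III}, Progr. Math. 97, Birkh\"auser, 1991.

\bibitem[Plo05]{Pl} D.~Ploog, \emph{Equivariant autoequivalences for finite group
actions}, arXiv:math/0508625.

\bibitem[PR11]{PR} B.~Poonen and E.~Rains, \emph{Self cup products and the theta
characteristic torsor}, Math. Res. Lett. \textbf{18} (2011), 1305--1318.

\bibitem[PSV10]{PSV} A.~Prasad, I.~Shapiro and M.~K. Vemuri, \emph{Locally compact
abelian groups with symplectic self-duality}, Adv. Math. \textbf{225} (2010),
2429--2454.

\bibitem[Rie88]{Rie88} M.~A. Rieffel, \emph{Projective modules over
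higher-dimensional noncommutative tori}, Canad. J. Math. \textbf{40} (1988),
257--338.

\bibitem[RS99]{RS} M.~A. Rieffel and A.~Schwarz, \emph{Morita equivalence of
multidimensional noncommutative tori}, Internat. J. Math. \textbf{10} (1999),
289--299.

\bibitem[Roq58]{Roq} P.~Roquette, \emph{Realisierung von Darstellungen endlicher
nilpotenter Gruppen}, Arch. Math. \textbf{9} (1958), 241--250.

\bibitem[Wei64]{Weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs
unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Yas12]{Ya} A.~Yashinski, \emph{The Gauss--Manin connection and
noncommutative tori}, arXiv:1210.4531.

\end{thebibliography}

\end{document}
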